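\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Nernst-Planck-Navier-Stokes systems with large data]{Nernst-Planck-Navier-Stokes systems with blocking electrodes and large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider ionic electrodiffusion in a three dimensional fluid, with large data, blocking walls and a Dirichlet condition for the potential. For any number of species, with any valences and diffusivities, we prove that solutions in a periodic pipe are global if the pressure driven flow is fast enough. This holds for Stokes coupling, and for Navier-Stokes coupling at small Reynolds number. For two oppositely charged species and no imposed flow, we prove that concentrations can become unbounded only at a blocking wall. They stay bounded for all axisymmetric data if that wall does not meet the axis. Global regularity with neither flow nor symmetry is not settled here.
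\end{abstract}

\maketitle

\section{Introduction}

Ions in a solvent diffuse, drift in the electric field that they create, and are carried by the solvent, on which they exert a force. The Nernst-Planck-Navier-Stokes (NPNS) system for $N$ species is
\begin{align}
(\text{Nernst-Planck})&\quad \pa_t c_i+u\cdot\na c_i=D_i\na\cdot(\na c_i+z_ic_i\na\Phi),\quad i=1,\dots,N,\label{np}\\
(\text{Poisson})&\quad -\varepsilon\Delta\Phi=\rho=\sum_{i=1}^N z_ic_i,\label{poisson}\\
(\text{Fluid})&\quad \pa_tu+\sigma\,u\cdot\na u+\na p=\nu\Delta u-K\rho\na\Phi,\qquad \na\cdot u=0.\label{fluid}
\end{align}
The unknowns are the concentrations $c_i\ge0$, the potential $\Phi$, the velocity $u$ and the pressure $p$. The valences $z_i$ are real, and $D_i,\varepsilon,\nu,K$ are positive constants. We take $\sigma=1$ for Navier-Stokes flow and $\sigma=0$ for Stokes flow. The domain $\Omega$ is smooth, bounded and connected. It lies in $\mathbb R^3$, or in $\mathbb R^2\times\mathbb T$ with $\mathbb T=\mathbb R/2\pi\mathbb Z$. With $W$ smooth and independent of time, we impose
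\begin{equation}\label{bc1}
u_{|\pa\Omega}=0,\qquad \Phi_{|\pa\Omega}=W,
\end{equation}
and, for each species,
\begin{equation}\label{bc2}
{c_i}_{|S_i}=\gamma_i,\qquad (\na c_i+z_ic_i\na\Phi)_{|\pa\Omega\setminus S_i}\cdot n=0 .
\end{equation}
Each $S_i\subset\pa\Omega$ is relatively open, with Lipschitz or empty edge. If all $S_i$ are empty, these are \textbf{blocking boundary conditions}. Otherwise we assume \textbf{uniform selective boundary conditions}, which means that $\gamma_i=Z_i^{-1}e^{-z_iW}$ with constants $Z_i>0$.

In two dimensions, large data give global solutions, both without fluid \cite{BHN} and with fluid \cite{BFS,CI}. In three dimensions the energy is supercritical. For general species and the conditions \eqref{bc1}--\eqref{bc2}, Constantin, Ignatova and Lee \cite{near} prove global existence near equilibrium. They point out that the large data problem is open even for Stokes flow or no flow. The recent theorem of Abdo and Ghazale \cite{AG}, for general species and Darcy flow in the whole space, also needs small data. Large data are treated for two species, or under equality restrictions on the coefficients, when all concentrations have Dirichlet data \cite{far} or when the potential has Robin data \cite{Lee}. Lee \cite{Lee} notes that blocking walls with a Dirichlet potential are not covered, even for two species.

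We do not solve these problems in full. We prove the following large data results, all with blocking walls and a Dirichlet potential.
\begin{enumerate}
\item For \emph{arbitrary species and arbitrary initial concentrations}, solutions in a periodic pipe are global and bounded if the flow through the pipe is fast enough (Theorem \ref{flow}). Neither symmetry nor closeness to equilibrium is required.
\item For \emph{two species and arbitrary data}, the concentrations are bounded away from the blocking walls, whatever the regularity of the fluid. Their boundedness up to the walls is decided by the normal field there (Theorem \ref{interior}).
\item For \emph{two species and arbitrary axisymmetric data}, the concentrations are bounded if the blocking walls avoid the axis (Theorem \ref{axi}). The axis may pass through the fluid, as it does in a pore.
\end{enumerate}

The first result follows the strategy of Kiselev and Xu \cite{KX} and, most closely, of Bedrossian and He \cite{BH}, who used fast flows to prevent blow up in the Keller-Segel equations. Their three dimensional shear flow result requires subcritical mass. No mass restriction arises here, because the free energy of the averaged concentrations is coercive. The second result localizes the two species cancellation used in \cite{far,Lee}. After localization, the electric field enters the estimates as a divergence-free drift would, and such drifts are known to allow local bounds under supercritical assumptions \cite{Z,NU}.

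\section{Preliminaries}

We write $\norm{\cdot}_p$ for the $L^p$ norm and $V$ for the divergence-free fields in $H^1_0(\Omega)^3$. A \textbf{regular solution} on $[0,T]$ is one with
\[
0\le c_i\in L^\infty(\Omega\times(0,T))\cap L^2(0,T;H^1)\cap C([0,T];L^2),\qquad u\in L^\infty(0,T;V)\cap L^2(0,T;H^2).
\]
Here $c_i=\gamma_i$ on $S_i$, and \eqref{np} is tested against $H^1$ functions that vanish on $S_i$. For blocking conditions, the usual bootstrap makes regular solutions smooth up to the boundary for $t>0$. Initial data always satisfy $0\le c_i(0)\in L^\infty$ and $u(0)\in V$.

\subsection{Energy Functional}
Let $h$ be the harmonic extension of $W$. Set $c_i^*=Z_i^{-1}e^{-z_ih}$, with $Z_i=1$ if $S_i$ is empty. By \cite{CI} and \cite[Section 2.2]{near}, the quantity
\[
\frac1{2K}\norm{u}_2^2+\sum_{i=1}^N\int_\Omega\Big(c_i\log\frac{c_i}{c_i^*}-c_i+c_i^*\Big)dx+\frac\varepsilon2\norm{\na(\Phi-h)}_2^2
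\]
is nonincreasing along solutions of \eqref{np}--\eqref{bc2}. For regular solutions this is obtained by testing \eqref{fluid} with $u/K$ and \eqref{np} with $\log\frac{c_i+s}{c_i^*+s}+z_i(\Phi-h)$, and letting $s\downarrow0$. Consequently
\begin{equation}\label{energy}
\norm{u(t)}_2+\norm{\Phi(t)}_{H^1}+\sum_{i=1}^N\int_\Omega c_i\log(2+c_i)\,dx\le B,
\end{equation}
with $B$ independent of time.

\subsection{Planar Inequalities}
On a bounded Lipschitz domain in the plane, the Gagliardo-Nirenberg inequality reads
\begin{equation}\label{gn}
\norm{g}_p\le C\norm{g}_1^{1/p}\norm{g}_{H^1}^{1-1/p},\qquad 1\le p<\infty .
\end{equation}
As in \cite{BHN}, we make the first factor small by truncation. For $g\ge0$ and $k>0$,
\begin{equation}\label{tail}
\norm{(g-k)_+}_1\le\frac1{\log(2+k)}\int g\log(2+g)\,dx .
\end{equation}

\subsection{Local Existence}
The next statement is standard (compare \cite{CI,near,Lee}). We include the argument because we need its independence of the velocity. It remains true if a constant force is added to \eqref{fluid}.

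\begin{proposition}\label{local}
There is a unique regular solution on a maximal interval $[0,T^*)$. If $\norm{c_i(t)}_2\le R$ for all $i$ and all $t<T^*$, then $\norm{c_i(t)}_\infty\le C$, where $C$ depends on $R$ and $\norm{c_i(0)}_\infty$ but not on $u$ or $T^*$. In that case $T^*=\infty$ if $\sigma=0$, and also if $\sigma=1$ and $\norm{\na u}_2$ stays bounded.
\end{proposition}

\begin{proof}
The Poisson equation bounds $\norm{\na\Phi}_6$ in terms of $R$. Fix $k\ge1$ larger than $c_i(0)$ and $\gamma_i$, and put $f=(c_i-k)_+$ and $w=f^{p/2}$, $p\ge2$. Test \eqref{np} with $pf^{p-1}$. The advection term vanishes, and
\[
\frac d{dt}\norm{w}_2^2+D_i\norm{\na w}_2^2\le Cp^2\int_\Omega(w^2+1)|\na\Phi|^2dx\le Cp^2(\norm{w}_3^2+1).
\]
Since $\norm{w}_3^2\le C\norm{w}_1^{2/5}\norm{w}_{H^1}^{8/5}$, we get
\[
\frac d{dt}\norm{w}_2^2+\norm{w}_2^2\le Cp^{10}(1+\norm{w}_1^2),\qquad w(0)=0.
\]
Thus $M_p=\max\{1,\sup_t\int f^p\}$ satisfies $M_p\le Cp^{10}M_{p/2}^2$. Iterating along $p=2^j$ gives the $L^\infty$ bound.

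For existence, solve the linear equations \eqref{np} with $\Phi$ and $u$ taken from the previous iterate, and then solve \eqref{poisson} and \eqref{fluid}. The case $p=2$ above keeps the iterates bounded in $L^2$ for a short time. They are then bounded in $L^\infty$, and so is the force. Hence the fluid equations have uniformly bounded strong solutions for a short time \cite{CF}. The $L^2$ estimate for differences gives convergence and uniqueness. The time obtained depends only on $\norm{c_i(0)}_\infty$ and $\norm{\na u(0)}_2$. When $\sigma=0$, a bounded force keeps $\norm{\na u}_2$ bounded. This proves the last assertion.
\end{proof}

\section{Global Existence for Arbitrary Species (Pipe Flow)}

\subsection{The set-up}
In this section $\Omega=\omega\times\mathbb T$, where $\omega\subset\mathbb R^2$ is smooth, bounded and connected. We write $x=(x',x_3)$. The boundary conditions are blocking, and $W$ may depend on all variables. A constant pressure gradient drives the fluid, so we add $\nu Ae_3$ to the right hand side of \eqref{fluid} and take $p$ periodic. The corresponding Poiseuille flow is $AU(x')e_3$, where
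\[
-\Delta U=1\ \text{ in }\omega,\qquad U_{|\pa\omega}=0 .
\]
The perturbation $v=u-AUe_3$ obeys
\begin{equation}\label{veq}
\pa_tv+\sigma\big(v\cdot\na v+AU\pa_3v+A(v\cdot\na U)e_3\big)+\na p=\nu\Delta v-K\rho\na\Phi .
\end{equation}
For any function $g$, we denote by $\bar g$ its average in $x_3$, and set $\tilde g=g-\bar g$.

\begin{theorem}\label{flow}
Let $N\ge1$, $z_i\in\mathbb R$, $D_i>0$, $\varepsilon>0$, $K>0$ and $W$ be arbitrary, and let $M>0$. Consider initial data with
\[
\sum_{i=1}^N\norm{c_i(0)}_2+\norm{\na v(0)}_2\le M .
\]
\begin{enumerate}
\item[(a)] Let $\sigma=0$ and $\nu>0$. There is $A_0$ such that for $|A|\ge A_0$ the regular solution is global and
\[
\sup_{t\ge0}\Big(\sum_{i=1}^N\norm{c_i(t)}_\infty+\norm{\na v(t)}_2\Big)<\infty .
\]
\item[(b)] Let $\sigma=1$. There are $A_0$, independent of $\nu$, and $a>0$, depending only on $\omega$, such that the same conclusion holds whenever $A_0\le|A|\le a\nu$.
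\end{enumerate}
The threshold $A_0$ depends on the initial data only through $M$.
\end{theorem}

\begin{remark}
Part (b) is the regime of large P\'eclet number and small Reynolds number. In both parts the imposed flow does work of order $A$ on the ions, so \eqref{energy} is not available. The free energy of the averages replaces it.
\end{remark}

\subsection{Proof of Theorem \ref{flow}}
Put
\[
X=\sum_i\norm{c_i}_2^2,\qquad Y=\sum_i\norm{c_i}_{H^1}^2,\qquad Z=\Big(\sum_i\norm{\tilde c_i}_2^2\Big)^{1/2}.
\]
We assume that
\begin{equation}\label{boot}
X(t)\le R^2\quad\text{on }[0,T],\qquad T<T^*,
\end{equation}
and improve this bound for a suitable $R$ and large $|A|$. Constants $C$ may depend on $M$ and the parameters, and constants $C_R$ may depend also on $R$. None depends on $A$ or $T$. In case (b) we may assume $\nu\ge|A|\ge1$, and none of the constants depends on $\nu$. We discard species of zero mass, so that $c_i>0$ for $t>0$.

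\subsubsection{Bounds that do not involve $A$}
Testing \eqref{np} with $c_i$ gives, with $D=\min_iD_i$,
\begin{equation}\label{L2}
\frac{dX}{dt}+DY\le CX+C\sum_i\norm{c_i\na\Phi}_2^2 .
\end{equation}
By \eqref{boot}, $\norm{\Phi}_\infty+\norm{\na\Phi}_6\le C_R$. Since $\norm{c_i}_3^2\le C\norm{c_i}_2\norm{c_i}_{H^1}$, the right hand side of \eqref{L2} is at most $C_RY^{1/2}$. Therefore
\begin{equation}\label{Yint}
\int_IY\,dt\le C_R\qquad\text{for all intervals } I\subset[0,T],\ |I|\le1 .
\end{equation}

Let $\mathcal A$ be the Stokes operator. We test \eqref{veq} with $\mathcal Av$ and use $\norm{v}_{H^2}\le C\norm{\mathcal Av}_2$. This gives
\[
\frac12\frac d{dt}\norm{\na v}_2^2+\nu\norm{\mathcal Av}_2^2\le\sigma C_\omega\big(|A|+\norm{\na v}_2\big)\norm{\mathcal Av}_2^2+C_RY^{1/2}\norm{\mathcal Av}_2,
\]
where $C_\omega$ depends only on $\omega$. If $\sigma=0$, then \eqref{Yint} and Gr\"onwall's lemma yield
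\begin{equation}\label{vbound}
\norm{\na v(t)}_2\le C_R\quad\text{on }[0,T].
\end{equation}
If $\sigma=1$, take $a\le1/(4C_\omega)$. The same bound then holds as long as $C_\omega\norm{\na v}_2\le\nu/4$. Because $\nu\ge|A|$, continuity gives \eqref{vbound} on all of $[0,T]$ once $|A|$ is large in terms of $R$.

\subsubsection{Smallness of the oscillating part}
The next lemma is proved like a kinetic averaging lemma \cite{GLPS}.

\begin{lemma}\label{mix}
There is a function $\theta$, depending only on $\omega$, with $\theta(A)\to0$ as $|A|\to\infty$ and with the following property. Let $|I|\le1$ and $|A|>1$. Suppose that $\pa_tc+AU\pa_3c=\na\cdot G$ in $\Omega\times I$ and $G\cdot n=0$ on the boundary, in the weak sense, and that
\[
\sup_I\norm{c}_2^2+\int_I\big(\norm{c}_{H^1}^2+\norm{G}_2^2\big)dt\le L .
\]
Then $\int_I\norm{\tilde c}_2^2\,dt\le L\,\theta(A)$.
\end{lemma}

\begin{proof}
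Let $0<s<1$ and $\chi(t)=\min\{1,s^{-1}\operatorname{dist}(t,\mathbb R\setminus I)\}$. A hat denotes the Fourier transform in $(t,x_3)$, with dual variables $(\tau,k)\in\mathbb R\times\mathbb Z$. Put $g=\widehat{\chi c}$ and $G=(G',G_3)$. For almost every $\tau$, every $k$ and every $\varphi\in H^1(\omega)$,
\[
i\int_\omega(\tau+AkU)g\varphi\,dx'=\int_\omega\Big[\big(\widehat{\chi_tc}+ik\,\widehat{\chi G_3}\big)\varphi-\widehat{\chi G'}\cdot\na\varphi\Big]dx'.
\]
Let $k\ne0$ and $y=U+\tau/(Ak)$. Choose $\varphi$ to be the complex conjugate of $gy/(y^2+s^2)$. Then $\norm{\varphi}_{H^1(\omega)}\le Cs^{-2}\norm{g}_{H^1(\omega)}$. Dividing by $|Ak|$, we find
\[
\int_\omega\frac{y^2}{y^2+s^2}|g|^2dx'\le\frac{C}{|A|s^2}\Big(\norm{\widehat{\chi_tc}}_{L^2(\omega)}+\norm{\widehat{\chi G}}_{L^2(\omega)}\Big)\norm{g}_{H^1(\omega)} .
\]
The embedding $H^1(\omega)\subset L^4(\omega)$ bounds the rest:
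\[
\int_\omega\frac{s^2}{y^2+s^2}|g|^2dx'\le C\beta(s)\norm{g}_{H^1(\omega)}^2,\qquad
\beta(s)=\sup_{\lambda\in\mathbb R}\Big\|\frac{s^2}{(U-\lambda)^2+s^2}\Big\|_{L^2(\omega)} .
\]
The Laplacian of a smooth function vanishes almost everywhere on each of its level sets. Since $\Delta U=-1$, the level sets of $U$ have measure zero. The distribution function of $U$ is therefore uniformly continuous, and $\beta(s)\to0$ as $s\to0$.

We add the two estimates, integrate in $\tau$ and sum over $k\neq0$. The set of $t\in I$ with $\chi(t)\ne1$ has measure at most $2s$. By Plancherel's theorem,
\[
\int_I\norm{\tilde c}_2^2\,dt\le CL\big(s+\beta(s)+|A|^{-1}s^{-3}\big).
\]
The choice $s=|A|^{-1/4}$ proves the lemma.
\end{proof}

We apply the lemma to $c_i$, with
\[
G_i=D_i\na c_i+c_ib_i,\qquad b_i=D_iz_i\na\Phi-v .
\]
By \eqref{vbound}, $\norm{b_i}_6\le C_R$, so $\norm{G_i}_2^2\le C_RY$. From \eqref{Yint} we obtain
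\begin{equation}\label{Zsmall}
\int_IZ^2\,dt\le C_R\,\theta(A)\qquad\text{for all intervals } I\subset[0,T],\ |I|\le1 .
\end{equation}

\subsubsection{Free energy of the averages}
The averages satisfy $-\varepsilon\Delta\bar\Phi=\bar\rho$ in $\omega$, with $\bar\Phi=\bar h$ on $\pa\omega$, and $\bar h$ is harmonic. Set $\mu_i=\log\bar c_i+z_i\bar\Phi$. Averaging \eqref{np} removes the term containing $A$ and leaves
\begin{equation}\label{mean}
\pa_t\bar c_i=\na\cdot\big(D_i\bar c_i\na\mu_i-\bar v\,\bar c_i+Q_i\big),\qquad Q_i=\overline{\tilde c_ib_i},
\end{equation}
with zero total flux at the boundary. Because $c_i\ge0$, we have $\overline{|\tilde c_i|}\le2\bar c_i$. By the Cauchy-Schwarz inequality in $x_3$,
\begin{equation}\label{Q}
\int_\Omega\frac{|Q_i|^2}{\bar c_i}\,dx\le2\int_\Omega|\tilde c_i||b_i|^2dx\le C_RZ .
\end{equation}
In particular, we need no lower bound on $\bar c_i$. Define
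\[
F(\bar c)=\sum_i\int_\Omega\bar c_i\log\bar c_i\,dx+\frac\varepsilon2\norm{\na(\bar\Phi-\bar h)}_2^2+\int_\Omega\bar\rho\,\bar h\,dx,\qquad
\mathcal D=\sum_iD_i\int_\Omega\bar c_i|\na\mu_i|^2dx .
\]
We test \eqref{mean} with $\mu_i$ and sum in $i$. Using $\na\cdot\bar v=0$ and \eqref{Q},
\[
\frac{dF}{dt}+\frac12\mathcal D\le\int_\Omega\bar\rho\,\bar v\cdot\na\bar\Phi\,dx+C_RZ .
\]

Next we test \eqref{veq} with $\bar v$. The electric term is
\[
-K\int_\Omega\bar\rho\,\bar v\cdot\na\bar\Phi\,dx-K\int_\Omega\tilde\rho\,\bar v\cdot\na\Phi\,dx,
\]
and the second integral is bounded by $C_RZ$. If $\sigma=1$, the additional terms are bounded by $C_\omega|A|\norm{\na\bar v}_2^2+C_R\norm{\na\bar v}_2$. For $a$ small, this is at most $\frac\nu2\norm{\na\bar v}_2^2+C_R/|A|$.

Let $F_*$ be the infimum of $F$ over nonnegative functions in $L^2(\omega)^N$ with the same masses as the $\bar c_i$. It is constant in time, and $F_*\ge-C$. The quantity $\mathcal F=F-F_*+\frac1{2K}\norm{\bar v}_2^2$ satisfies
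\begin{equation}\label{Fineq}
\frac{d\mathcal F}{dt}+\frac12\mathcal D+\frac\nu{2K}\norm{\na\bar v}_2^2\le C_R\big(Z+|A|^{-1}\big).
\end{equation}

We claim that $F-F_*\le C_R\mathcal D$. The argument is the usual one for drift-diffusion systems \cite{AMT}. The electrostatic part of $F$ is convex in $\bar\rho$, with derivative $\bar\Phi$. Hence, for every competitor $q$,
\[
F(\bar c)-F(q)\le\sum_i\int_\Omega\big[\bar c_i(\log\bar c_i+z_i\bar\Phi)-q_i(\log q_i+z_i\bar\Phi)\big]dx\le\sum_i\int_\Omega\bar c_i\log\frac{\bar c_i}{g_i}\,dx .
\]
Here $g_i$ is the multiple of $e^{-z_i\bar\Phi}$ with the mass of $\bar c_i$, and we used $\int q_i\log(q_i/g_i)\ge0$. Normalized Lebesgue measure on $\omega$ satisfies a logarithmic Sobolev inequality. Multiplying the measure by $e^{-z_i\bar\Phi}$ and normalizing changes the constant by a factor of at most $\exp(|z_i|\operatorname{osc}\bar\Phi)$ \cite{HS}. Since $\norm{\bar\Phi}_\infty\le C_R$, the last sum is at most $C_R\mathcal D$, which proves the claim.

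By the claim and Poincar\'e's inequality, \eqref{Fineq} gives
\[
\frac{d\mathcal F}{dt}+\lambda_R\mathcal F\le C_R\big(Z+|A|^{-1}\big)
\]
with $\lambda_R>0$. Using \eqref{Zsmall} on successive unit intervals, we obtain
\[
\mathcal F(t)\le\mathcal F(0)+C_R\big(\theta(A)^{1/2}+|A|^{-1}\big)\le\mathcal F(0)+1
\]
once $|A|$ is large in terms of $R$. Since $F(\bar c(0))\le C$, it follows that
\begin{equation}\label{meanbound}
\norm{\bar\Phi}_{H^1}+\sum_i\int_\Omega\bar c_i\log(2+\bar c_i)\,dx\le C\quad\text{on }[0,T].
\end{equation}
The constant in \eqref{meanbound} does not depend on $R$.

\subsubsection{Uniform $L^\infty(L^2)$ bounds for $c_i$}
Write $\Phi=\bar\Phi+\tilde h+\psi$, where $-\varepsilon\Delta\psi=\tilde\rho$ and $\psi_{|\pa\Omega}=0$. Then $\norm{\na\psi}_6\le CZ$, and
\[
\norm{c_i\na\Phi}_2\le\norm{\bar c_i}_4\norm{\na\bar\Phi}_4+C\norm{\bar c_i}_2+\norm{\bar c_i}_3\norm{\na\psi}_6+\norm{\tilde c_i}_3\norm{\na\Phi}_6 .
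\]
The squares of the last two terms are at most $C_RY^{1/2}Z$. The first term involves only functions of two variables. By \eqref{gn}, \eqref{tail}, \eqref{meanbound} and Ladyzhenskaya's inequality, for every $k>0$,
\begin{align*}
\norm{\bar c_i}_4^2&\le Ck^2+C(\log(2+k))^{-1/2}Y^{3/4},\\
\norm{\na\bar\Phi}_4^2&\le C\norm{\bar\Phi}_{H^1}\norm{\bar\Phi}_{H^2}\le C(1+\norm{\bar\rho}_2)\le C(1+Y^{1/4}).
\end{align*}
Taking $k$ large, we make their product at most $\delta Y+C_\delta$ for any prescribed $\delta>0$. Conservation of mass and interpolation also give $X\le\delta Y+C_\delta$. Thus \eqref{L2} becomes
\[
\frac{dX}{dt}+\frac D2X\le C_1+C_RZ^2,
\]
where $C_1$ does not depend on $R$. With \eqref{Zsmall},
\[
X(t)\le M^2+\frac{2C_1}D+C_R\,\theta(A)\quad\text{on }[0,T].
\]
Fix $R^2=M^2+2C_1/D+2$. Then choose $A_0$ so that the earlier conditions on $|A|$ hold and $C_R\theta(A)\le1$ for $|A|\ge A_0$. The assumption \eqref{boot} now implies $X\le R^2-1$ on $[0,T]$. By continuity, \eqref{boot} and \eqref{vbound} hold on $[0,T^*)$. Proposition \ref{local} completes the proof of Theorem \ref{flow}. \qed

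\section{Large Data Bounds for Two Species (No Imposed Flow)}

\subsection{The set-up}
We return to the unforced system \eqref{np}--\eqref{bc2} in a general domain, with $\sigma=0$ or $\sigma=1$. Let $N=2$ and $z_1>0>z_2$. The valences and diffusivities are otherwise arbitrary. The part of the boundary that blocks at least one species is the compact set
\[
\Gamma=\pa\Omega\setminus(S_1\cap S_2).
\]
Put $d(x)=\min\{1,\operatorname{dist}(x,\Gamma)\}$. In this section, constants depend on the domain, the parameters, the boundary data, $\norm{c_i(0)}_\infty$ and the bound $B$ in \eqref{energy}. They do not depend on time or on any higher norm of $u$.

\begin{theorem}\label{interior}
For arbitrary initial data, the regular solution satisfies
\begin{equation}\label{intbound}
c_1(x,t)+c_2(x,t)\le C\,d(x)^{-6}\qquad\text{a.e. in }\Omega\times(0,T^*).
\end{equation}
Moreover, let $T\le T^*$ be finite, $2<q\le\infty$ and $\frac2p+\frac2q=1$. The concentrations are bounded in $\Omega\times(0,T)$ if and only if
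\begin{equation}\label{crit}
\int_0^T\norm{\pa_n\Phi}_{L^q(\Gamma)}^p\,dt<\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{axi}
Suppose that $\Omega$, $S_1$, $S_2$, $W$ and the initial data are invariant under rotations about the $x_3$ axis, with swirl allowed. Suppose also that $\Gamma$ does not meet the axis. Then $\norm{c_i(t)}_\infty\le C$ for $t<T^*$. For Stokes flow the solution is global. For Navier-Stokes flow, $T^*$ can be finite only if $\norm{\na u}_2$ becomes unbounded while the electric force stays bounded.
\end{theorem}

\begin{remark}
Theorem \ref{axi} covers a periodic pore of variable radius whose wall is entirely blocking. It also covers a bounded pore with a blocking wall and a reservoir at each end. It does not cover a ball with blocking boundary, because of the two poles.
\end{remark}

\subsection{Proof of Theorem \ref{interior}}

\subsubsection{A local inequality for truncations}
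Set $m_i=|z_i|c_i$, $\kappa_i=D_i|z_i|$, $s_1=1$ and $s_2=-1$. Then $\rho=m_1-m_2$, and
\[
\pa_tm_i+u\cdot\na m_i=\na\cdot(D_i\na m_i+s_i\kappa_im_i\na\Phi).
\]
Fix $k_0\ge1$ larger than the initial and Dirichlet values of $m_1$ and $m_2$. For $k\ge k_0$ define
\[
f_i=(m_i-k)_+,\qquad H(m)=\tfrac12(m-k)_+^2+k(m-k)_+ .
\]
Let $\eta(x,t)\ge0$ be Lipschitz. We test the equation for $m_i$ with $f_i\eta^2/\kappa_i$, which vanishes on $S_i$. The identity
\[
m_i\na(f_i\eta^2)=\na\big(H(m_i)\eta^2\big)+f_i^2\,\eta\na\eta
\]
and the Poisson equation show that the migration term equals
\[
-\frac{s_i}\varepsilon\int_\Omega\rho\,H(m_i)\eta^2dx-s_i\int_\Gamma H(m_i)\eta^2\pa_n\Phi\,dS-s_i\int_\Omega f_i^2\,\eta\na\eta\cdot\na\Phi\,dx .
\]
The function $H$ is nondecreasing, so $\rho\,(H(m_1)-H(m_2))\ge0$. The first terms therefore have a nonpositive sum. With $b=|u|+|\na\Phi|$ we obtain
\begin{equation}\label{key}
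\begin{aligned}
&\frac d{dt}\sum_i\frac{\norm{f_i\eta}_2^2}{2\kappa_i}+\sum_i\frac{D_i}{\kappa_i}\norm{\na(f_i\eta)}_2^2\\
&\qquad\le C\sum_i\int_\Omega f_i^2\big(\eta|\eta_t|+|\na\eta|^2+b\,\eta|\na\eta|\big)dx+\sum_i\int_\Gamma H(m_i)\eta^2|\pa_n\Phi|\,dS,
\end{aligned}
\end{equation}
where $C$ is independent of $k$. In the volume integrals, the velocity and the field appear only multiplied by $\na\eta$.

\subsubsection{Bounds away from $\Gamma$}
Take $\eta=\zeta^2$, where $0\le\zeta\le1$ and $\zeta$ vanishes near $\Gamma$. Then $f_i\eta\in H^1_0(\Omega)$, and the boundary term in \eqref{key} is absent. By \eqref{energy}, $\norm{b}_2\le B$. The H\"older, Sobolev and Young inequalities give
\begin{align*}
\int_\Omega bf_i^2\eta|\na\eta|\,dx&=2\int_\Omega b\,(f_i\eta)^{3/2}f_i^{1/2}|\na\zeta|\,dx
\le2B\norm{f_i\eta}_6^{3/2}\Big(\int_\Omega f_i^2|\na\zeta|^4dx\Big)^{1/4}\\
&\le\delta\norm{\na(f_i\eta)}_2^2+C_\delta\int_\Omega f_i^2|\na\zeta|^4dx .
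\end{align*}
We integrate \eqref{key} in time and use $f_i(0)=0$. The embedding of $L^\infty(L^2)\cap L^2(H_0^1)$ into $L^{10/3}$ yields, for $t_0<T^*$,
\begin{equation}\label{cacc}
\sum_i\norm{f_i\zeta^2}_{L^{10/3}(\Omega\times(0,t_0))}^2\le C\sum_i\int_0^{t_0}\!\!\int_\Omega f_i^2\big(|\zeta_t|+|\na\zeta|^2+|\na\zeta|^4\big)dx\,dt .
\end{equation}

We now use De Giorgi's iteration. Fix $T<T^*$, and let $\Lambda<\infty$ be the essential supremum of $d^6\max(m_1,m_2)$ over $\Omega\times(0,T)$. Fix $x_0\in\Omega$ and $0<t_0\le T$, and put $r=d(x_0)/2$. For $\ell>0$ and $j\ge0$ define
\begin{gather*}
r_j=\tfrac r2(1+2^{-j}),\qquad k_j=k_0+\ell(1-2^{-j}),\\
P_j=\{(x,t)\in\Omega\times(0,t_0):|x-x_0|<r_j,\ t>t_0-r_j^4\},\qquad
y_j=\sum_i\iint_{P_j}(m_i-k_j)_+^2 .
\end{gather*}
Choose $\zeta$ equal to $1$ on $P_{j+1}$ and to $0$ in $(\Omega\times(0,t_0))\setminus P_j$, with
\[
|\zeta_t|+|\na\zeta|^2+|\na\zeta|^4\le C16^jr^{-4}.
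\]
The subset of $P_j$ where $m_i>k_{j+1}$ has measure at most $4^{j+1}\ell^{-2}y_j$. Hence H\"older's inequality and \eqref{cacc}, with $k=k_{j+1}$, give
\[
y_{j+1}\le C\,32^j\,r^{-4}\ell^{-4/5}y_j^{7/5}.
\]
It follows that $y_j\to0$ if $\ell^2\ge Cr^{-10}y_0$ with $C$ large enough.

On $P_0$ we have $d\ge r$, so $m_i\le\Lambda r^{-6}$. The masses are bounded by \eqref{energy}, and $P_0$ has duration at most $r^4$. Thus $y_0\le C\Lambda r^{-2}$, and we may take $\ell=C(1+\Lambda^{1/2})r^{-6}$. We conclude that $m_i\le k_0+\ell$ almost everywhere in $\bigcap_jP_j$, where $d\le3r$. Since $x_0$ and $t_0$ are arbitrary,
\[
\Lambda\le C(1+\Lambda^{1/2}).
\]
This bounds $\Lambda$ independently of $T$ and proves \eqref{intbound}.

\subsubsection{The criterion on $\Gamma$}
If the concentrations are bounded, so is $\na\Phi$, and \eqref{crit} holds. For the converse, take $\eta=1$ and $k=k_0$ in \eqref{key}, and put $g_i=f_i+k_0$. Then $H(m_i)\le g_i^2$. With $q'$ conjugate to $q$, the trace inequality
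\[
\norm{g}_{L^{2q'}(\pa\Omega)}\le C\norm{g}_2^{1/p}\norm{g}_{H^1}^{1-1/p}
\]
gives
\[
\int_\Gamma H(m_i)|\pa_n\Phi|\,dS\le\delta\norm{g_i}_{H^1}^2+C_\delta\norm{\pa_n\Phi}_{L^q(\Gamma)}^p\norm{g_i}_2^2 .
\]
By \eqref{crit} and Gr\"onwall's lemma, $\norm{f_i}_2$ is bounded on $(0,T)$. The $L^\infty$ estimate of Proposition \ref{local}, applied on this interval, finishes the proof. \qed

\subsection{Proof of Theorem \ref{axi}}
By uniqueness, the solution stays axisymmetric. We use \eqref{key} with $\eta=1$ and a level $k$ to be chosen. Constants $C$ below do not depend on $k$. Put
\[
Y=\sum_i\norm{f_i}_{H^1}^2,\qquad a_k=\sup_{t<T^*}\sum_i\norm{f_i}_1 .
\]
By \eqref{energy} and \eqref{tail}, $a_k\le C$, and $a_k\to0$ as $k\to\infty$.

Let $\chi$ be a smooth axisymmetric cutoff that equals $1$ near $\Gamma$ and vanishes near the axis. The functions $\chi f_i$ depend on two variables and are supported away from the axis, so \eqref{gn} applies to them. The $W^{1,1}$ trace inequality for $(\chi f_i)^4$ gives
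\[
\norm{f_i}_{L^4(\Gamma)}^4\le C\norm{\chi f_i}_6^3\norm{f_i}_{H^1}\le Ca_k^{1/2}Y^{7/4}.
\]
Elliptic regularity for $\chi\Phi$, together with \eqref{energy} and \eqref{gn}, gives
\[
\norm{\pa_n\Phi}_{L^2(\Gamma)}^2\le C\norm{\chi\Phi}_{H^1}\norm{\chi\Phi}_{H^2}\le C(1+\norm{\chi\rho}_2)\le C(k+Y^{1/4}).
\]
Since $H(m_i)\le f_i^2+k^2$, the boundary term in \eqref{key} is at most
\[
C\big(k^{1/2}+Y^{1/8}\big)\big(k^2+a_k^{1/4}Y^{7/8}\big)\le\big(Ca_k^{1/4}+\delta\big)Y+C_{k,\delta}.
\]
Poincar\'e's inequality gives $Y\le C\sum_i\norm{\na f_i}_2^2+C$. We fix $k$ large and $\delta$ small, and absorb the term in $Y$ into the left hand side of \eqref{key}. Then $E=\sum_i\norm{f_i}_2^2/(2\kappa_i)$ satisfies
\[
\frac{dE}{dt}+\lambda E\le C_k,\qquad E(0)=0,
\]
for some $\lambda>0$. Hence $\norm{c_i(t)}_2$ is bounded on $[0,T^*)$, and all assertions follow from Proposition \ref{local}. \qed

\section{Conclusion}
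With blocking walls and a Dirichlet potential, a fast pipe flow gives global regular solutions in three dimensions for any collection of ionic species and any initial concentrations. For two species no flow is needed away from the walls, and none is needed at walls of revolution that avoid the axis, provided the data are axisymmetric. Two questions raised in \cite{near,Lee} remain open. One is whether three or more species can form a singularity without an imposed flow. The other is whether two species can form one at a blocking wall, which by Theorem \ref{interior} is the only place where their concentrations could become unbounded.

\end{document}
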